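\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\db}{d_{\mathrm{bim}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ang}[1]{\langle#1\rangle}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cons}[thm]{Construction}

\begin{document}

\title{On bimodule couplings of non-commutative laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the free Wasserstein distance of Biane and Voiculescu and its relaxation to bimodule couplings generate the same topology on non-commutative laws, answering a question of Gangbo, Jekel, Nam, and Shlyakhtenko.
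A Fock space model converts any bimodule coupling of cost $\delta$ into a tracial coupling of cost $O(\delta\sqrt{\log(1/\delta)})$ in $L^2$, and of cost $O(\delta)$ in $L^p$ for $p<2$.
By finding the order of both distances between rotation algebras, we show that these bounds are optimal for two or more variables.
\end{abstract}

\maketitle

\section{Introduction}

The free Wasserstein distance $d_W$ was introduced by Biane and Voiculescu in \cite{BV} as a way to compare the laws of two tuples of non-commuting random variables.
One realizes both tuples in a single tracial von Neumann algebra and minimizes the $L^2$-distance between them.
For commuting variables this recovers the classical distance.
In general, however, such tracial couplings are hard to construct, and it was shown in \cite{GJNS} that even two tuples of matrices may be optimally coupled only in an algebra which is not Connes-embeddable.

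A more flexible notion was studied by Gangbo, Jekel, Nam, and Shlyakhtenko in Section 6 of \cite{GJNS}; see also the work of Duvenhage \cite{Duv} for general states.
Here one tuple acts on the left of a Hilbert space and the other acts on the right.
These bimodule couplings correspond to arbitrary unital completely positive trace-preserving maps, and they define a distance $\db\leq d_W$.
Tracial couplings correspond to the factorizable maps, which form a smaller class by a theorem of Haagerup and Musat \cite{HM}.
It is proved in \cite{GJNS} that the two distances agree for commutative laws and can differ for tuples of matrices.
Whether they generate the same topology was left open.

We will prove that they do, and we will find the best possible comparison between them.
For laws of $m$-tuples of self-adjoint contractions it reads
\[
\db\leq d_W\leq C_m\,\db\sqrt{\log(1/\db)}\qquad\text{whenever }\db\leq 1/2,
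\]
and the logarithmic factor cannot be reduced when $m\geq2$.
In particular, the two distances are not Lipschitz equivalent.
The definitions are recalled in Section \ref{sec:prelim}.

In Section \ref{sec:model} we attach to each bimodule coupling an operator-valued semicircular element in the sense of Shlyakhtenko \cite{Sh}, built from left and right operators on a Fock space.
The sign of this element is a unitary which moves one of the two algebras into the corner occupied by the other.
This gives a tracial coupling whose cost can be computed exactly.

Section \ref{sec:compare} contains our main result, Theorem \ref{main}.
The logarithm arises there from the jump of the sign function.
Since that jump affects only a small spectral subspace, the logarithm disappears when the cost is measured in $L^p$ with $p<2$.
For tuples of matrices, the couplings we obtain are Connes-embeddable.

Lastly, in Section \ref{sec:rot} we consider two rotation algebras whose angles differ by $t$.
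We show that $\db^2$ has order $t$ while $d_W^2$ has order $t\log(1/t)$.
This leads to Theorem \ref{sharp}, which states that both estimates of the main theorem are optimal.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Laws and tracial couplings}

A tracial von Neumann algebra will always carry a faithful normal tracial state, denoted $\tau$, and we write $\|a\|_p=\tau(|a|^p)^{1/p}$.
Inner products are linear in the first variable.

The \emph{law} of a self-adjoint tuple $x=(x_1,\ldots,x_m)$ is the functional $q\mapsto\tau(q(x))$ on non-commutative polynomials.
Let $\Sigma_m$ be the set of all such laws, and let $\Sigma_{m,R}$ consist of the laws of tuples with $\|x_j\|\leq R$ for all $j$.
A law $\mu$ determines the tracial von Neumann algebra $M_\mu$ generated by $x$.
Given $\mu,\nu\in\Sigma_m$, we write $x$ and $y$ for the generating tuples of $M_\mu$ and $M_\nu$.

\begin{defi}[\cite{BV}]
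A \emph{tracial coupling} of $M$ and $N$ is a tracial von Neumann algebra $P$ together with unital trace-preserving $*$-homomorphisms $\iota_M\colon M\to P$ and $\iota_N\colon N\to P$.
For $p\geq1$ we set
\[
d_W^{(p)}(\mu,\nu):=\inf\Big(\sum_{j=1}^m\|\iota_M(x_j)-\iota_N(y_j)\|_p^p\Big)^{1/p},
\]
where the infimum is over all tracial couplings of $M=M_\mu$ and $N=M_\nu$.
We abbreviate $d_W:=d_W^{(2)}$.
\end{defi}

\subsection{Bimodule couplings}
\label{sub:bim}

\begin{defi}[Section 6 of \cite{GJNS}]
A \emph{bimodule coupling} of $M$ and $N$ is a Hilbert $M$-$N$-bimodule $\cH$ together with a vector $\xi\in\cH$ such that $\ang{a\xi,\xi}=\tau(a)$ and $\ang{\xi b,\xi}=\tau(b)$ for all $a\in M$ and $b\in N$.
We set
\[
\db(\mu,\nu):=\inf\Big(\sum_{j=1}^m\|x_j\xi-\xi y_j\|^2\Big)^{1/2},
\]
where the infimum is over all bimodule couplings of $M_\mu$ and $M_\nu$.
\end{defi}

In the language of \cite{V2}, a bimodule coupling is a commuting pair of faces whose state is tracial on each face.
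A tracial coupling $P$ gives the bimodule coupling $(L^2(P),1)$, and so $\db\leq d_W$.

Fix a bimodule coupling $(\cH,\xi)$.
Compressing the two actions by the isometries $L^2(N)\ni b\mapsto\xi b$ and $L^2(M)\ni a\mapsto a\xi$ gives unital completely positive maps $\Phi\colon M\to N$ and $\Phi^*\colon N\to M$ with
\[
\tau(\Phi(a)b)=\ang{a\xi b,\xi}=\tau(a\Phi^*(b)).
\]
We combine them into one map by setting
\[
B:=M\oplus N,\qquad \tau(a\oplus b):=\tfrac12(\tau(a)+\tau(b)),\qquad \eta(a\oplus b):=\Phi^*(b)\oplus\Phi(a).
\]
Then $\eta$ is unital and completely positive, and $\tau(\eta(z)z')=\tau(z\eta(z'))$ for $z,z'\in B$.
Hence $\eta$ preserves $\tau$ and, by the Kadison--Schwarz inequality, extends to a self-adjoint contraction on $L^2(B)$.

For $z=a\oplus b$, expanding the square gives $\|a\xi-\xi b\|^2=2\ang{(1-\eta)z,z}$.
Since $0\leq1-s^k\leq\min\{k(1-s),2\}$ for $s\in[-1,1]$, the spectral theorem yields
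\begin{equation}\label{powers}
0\leq2\ang{(1-\eta^k)z,z}\leq\min\left\{k\|a\xi-\xi b\|^2,\ 2\left(\|a\|_2^2+\|b\|_2^2\right)\right\}\qquad(k\geq0).
\end{equation}

\subsection{Chebyshev expansions}

Let $\sigma$ be the semicircular probability measure on $[-2,2]$.
Its orthonormal polynomials are given by $U_0=1$, $U_1(s)=s$, and $U_{k+1}(s)=sU_k(s)-U_{k-1}(s)$.
For $f\in L^2(\sigma)$ we write $\widehat f(k):=\int fU_k\,d\sigma$.
If $s=2\cos\phi$ with $\phi\in[0,\pi]$, then
\begin{equation}\label{density}
U_k(s)\,d\sigma(s)=\frac1\pi\sin((k+1)\phi)\,ds,\qquad\text{and so}\qquad|\widehat f(k)|\leq\frac1\pi\int_{-2}^2|f(s)|\,ds.
\end{equation}
Integrating the first formula shows that for $k\geq1$,
\begin{equation}\label{primitive}
\int_{2\cos\phi}^2U_k\,d\sigma=\frac1\pi\left(\frac{\sin k\phi}{k}-\frac{\sin(k+2)\phi}{k+2}\right).
\end{equation}

\begin{ex}\label{sign}
Let $c_k:=\widehat{\sgn}(k)$.
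By parity, $c_k=0$ when $k$ is even.
When $k$ is odd, taking $\phi=\pi/2$ in \eqref{primitive} gives
\[
|c_k|=\frac2\pi\left(\frac1k+\frac1{k+2}\right)\leq\frac4{\pi k}.
\]
\end{ex}

\section{An Operator Model for Bimodule Couplings}
\label{sec:model}

In this section $(\cH,\xi)$ is a fixed bimodule coupling of $M$ and $N$, and $B$ and $\eta$ are as in Subsection \ref{sub:bim}.

\subsection{Left and right operators on a Fock space}

The construction and proposition in this subsection are a special case of the $A$-valued semicircular systems of \cite{Sh}.
We include the short argument.

\begin{cons}
For $k\geq0$, equip the algebraic tensor power $B^{\otimes(k+1)}$ with the form
\[
\ang{z_0\otimes\cdots\otimes z_k,\ w_0\otimes\cdots\otimes w_k}:=\tau\big(w_k^*\,\eta(\cdots\eta(w_1^*\,\eta(w_0^*z_0)\,z_1)\cdots)\,z_k\big).
\]
It is positive semidefinite because $\eta$ is completely positive.
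Let $\cF_k$ be the associated Hilbert space, so that $\cF_0=L^2(B)$.
Put $\cF:=\bigoplus_{k\geq0}\cF_k$ and $\Omega:=1\in\cF_0$.

The algebra $B$ acts on $\cF$ by left multiplication on the first tensor factor.
As $\eta(1)=1$, the left creation operator
\[
L(z_0\otimes\cdots\otimes z_k):=1\otimes z_0\otimes\cdots\otimes z_k
\]
is an isometry.
Its adjoint vanishes on $\cF_0$ and sends $z_0\otimes z_1\otimes\cdots\otimes z_k$ to $\eta(z_0)z_1\otimes\cdots\otimes z_k$.
Consequently
\begin{equation}\label{relations}
L^*zL=\eta(z),\qquad L^*z\Omega=0,\qquad\ang{z\Omega,\Omega}=\tau(z)\qquad(z\in B).
\end{equation}
We define $S:=L+L^*$.
\end{cons}

\begin{prop}[\cite{Sh}]
The state $T\mapsto\ang{T\Omega,\Omega}$ is a trace on the $C^*$-algebra generated by $B$ and $S$.
\end{prop}

\begin{proof}
Let $J(z_0\otimes\cdots\otimes z_k):=z_k^*\otimes\cdots\otimes z_0^*$.
Applying the identity $\tau(w^*\eta(z')z)=\tau(\eta(zw^*)z')$ a total of $k$ times shows that $J$ is an anti-unitary involution.
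This allows us to define the right operators $z^r:=Jz^*J$ and $L_r:=JLJ$.
The first multiplies the last tensor factor on the right by $z$, and the second appends a factor $1$.
Put $S^r:=L_r+L_r^*$.

Each $z^r$ commutes with $B$ and with $L$, and $L_r$ commutes with $B$ and with $L$.
The commutator $[L^*,L_r]$ equals $\eta$ on $\cF_0$ and vanishes on $\cF_k$ for $k\geq1$, so it is self-adjoint.
Therefore
\[
[S,S^r]=[L^*,L_r]+[L,L_r^*]=[L^*,L_r]-[L^*,L_r]^*=0.
\]
Thus for every $g\in B\cup\{S\}$, the operator $g^r$ commutes with $C^*(B,S)$.
Moreover $g\Omega=g^r\Omega$ and $g^*\Omega=(g^r)^*\Omega$.
For $T\in C^*(B,S)$ we conclude that
\[
\ang{Tg\Omega,\Omega}=\ang{g^rT\Omega,\Omega}=\ang{T\Omega,g^*\Omega}=\ang{gT\Omega,\Omega}.
\]
Since such elements $g$ generate the algebra, the state is a trace.
\end{proof}

Let $(D,\tau)$ be the tracial von Neumann algebra obtained from this trace by the GNS construction.
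We regard $B$ as a subalgebra of $D$ and $S$ as an element of $D$.

\subsection{Computing commutators}

\begin{lem}\label{commutator}
The element $S$ has distribution $\sigma$.
If $f$ is a bounded real Borel function on $[-2,2]$ and $z,z'\in B$, then
\begin{equation}\label{twopoint}
\tau\big(f(S)zf(S)z'\big)=\sum_{k\geq0}\widehat f(k)^2\,\tau(\eta^k(z)z').
\end{equation}
Moreover,
\begin{equation}\label{energy}
\big\|[z,f(S)]\big\|_2^2=2\sum_{k\geq0}\widehat f(k)^2\ang{(1-\eta^k)z,z}.
\end{equation}
\end{lem}

\begin{proof}
Since $L^*L=1$ and $L^*z'\Omega=0$, the recursion for $U_k$ gives $U_k(S)z'\Omega=L^kz'\Omega$.
Hence, by \eqref{relations},
\[
\tau\big(U_l(S)zU_k(S)z'\big)=\ang{zL^kz'\Omega,L^l\Omega}=
\begin{cases}\tau(\eta^k(z)z')&\text{if }k=l,\\0&\text{otherwise.}\end{cases}
\]
Taking $l=0$ and $z=z'=1$ shows that $S$ has the moments of $\sigma$.
The bilinear form $(X,Y)\mapsto\tau(XzYz')$ is bounded on $L^2(D)\times L^2(D)$, so \eqref{twopoint} follows by expanding $f$ in $L^2(\sigma)$.

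Next, we have
\[
\big\|[z,f(S)]\big\|_2^2=\tau\big(f(S)(z^*z+zz^*)f(S)\big)-2\tau\big(f(S)zf(S)z^*\big).
\]
Applying \eqref{twopoint} to both terms and using $\tau\circ\eta=\tau$ gives \eqref{energy}.
\end{proof}

\subsection{The associated tracial coupling}

Since $\sigma$ has no atom at $0$, the element $F:=\sgn(S)$ is a self-adjoint unitary.
It plays the role of the unitary in Voiculescu's polar decomposition of a circular element \cite{V1}.
Let $e:=1\oplus0\in B$.

\begin{prop}\label{coupling}
The algebra $P:=eDe$, with the trace $2\tau$ and the maps
\[
\iota_M(a):=a\oplus0,\qquad\iota_N(b):=F(0\oplus b)F,
\]
is a tracial coupling of $M$ and $N$.
For $a\in M$, $b\in N$, and $1\leq p<\infty$ we have
\[
\|\iota_M(a)-\iota_N(b)\|_{L^p(P)}=\big\|[a\oplus b,F]\big\|_{L^p(D)}.
\]
\end{prop}

\begin{proof}
For odd $k$ we have $\eta^k(e)=1-e$, and for even $k$ we have $c_k=0$.
Thus \eqref{twopoint} gives $\|eFe\|_2^2=\tau(FeFe)=0$.
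Similarly $(1-e)F(1-e)=0$, and therefore $F(1-e)F=e$.
It follows that $\iota_N$ maps $N$ unitally into $P$, and both maps preserve the traces.

Let $z=a\oplus b$ and $X=\iota_M(a)-\iota_N(b)$.
Then $[z,F]F=z-FzF=X-FXF$.
The two summands lie in the orthogonal corners $eDe$ and $(1-e)D(1-e)$, so $\|[z,F]\|_p^p=2\tau(|X|^p)$.
\end{proof}

\begin{ex}
Suppose $M=N$ and $\Phi=(1-s)\,\mathrm{id}+s\,\tau(\cdot)1$ with $0\leq s\leq1$.
Let $a\in M$ satisfy $\tau(a)=0$ and $\|a\|_2=1$.
Then $a\oplus a$ is an eigenvector of $\eta$ with eigenvalue $1-s$.
Thus $\|a\xi-\xi a\|^2=2s$, whereas
\[
\|\iota_M(a)-\iota_N(a)\|_2^2=2\sum_{k\geq0}c_k^2\big(1-(1-s)^k\big),
\]
which has order $s\log(1/s)$ as $s\to0$.
Here a better tracial coupling plainly exists.
In Section \ref{sec:rot} we will meet laws for which every tracial coupling suffers such a loss.
\end{ex}

\section{Comparing the Two Distances}
\label{sec:compare}

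In the next two subsections, $\iota_M$ and $\iota_N$ are the maps of Proposition \ref{coupling}.
Note that they depend only on $(\cH,\xi)$, and not on the elements being compared or on $p$.

\subsection{The quadratic cost}

For $0<\delta^2\leq2\rho$ define
\[
\Lambda_\rho(\delta):=\frac8{\pi^2}\,\delta^2\left(5+\log\frac{2\rho}{\delta^2}\right),
\]
and let $\Lambda_\rho(0):=0$.
This is a continuous increasing function of $\delta\in[0,\sqrt{2\rho}]$.

\begin{prop}\label{L2}
Let $a_1,\ldots,a_m\in M$ and $b_1,\ldots,b_m\in N$, and set
\[
\delta^2=\sum_{j=1}^m\|a_j\xi-\xi b_j\|^2,\qquad\rho=\sum_{j=1}^m\left(\|a_j\|_2^2+\|b_j\|_2^2\right).
\]
Then $\delta^2\leq2\rho$ and $\sum_j\|\iota_M(a_j)-\iota_N(b_j)\|_2^2\leq\Lambda_\rho(\delta)$.
\end{prop}

\begin{proof}
The first claim is the case $k=1$ of \eqref{powers}.
By Proposition \ref{coupling}, \eqref{energy}, \eqref{powers}, and Example \ref{sign},
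\[
\sum_{j=1}^m\|\iota_M(a_j)-\iota_N(b_j)\|_2^2\leq\frac{16}{\pi^2}\sum_{k\text{ odd}}\frac{\min\{k\delta^2,2\rho\}}{k^2}.
\]
The right-hand side vanishes if $\delta=0$.
Otherwise, let $K=2\rho/\delta^2\geq1$.
Comparison with integrals gives
\[
\sum_{\substack{k\leq K\\k\text{ odd}}}\frac1k\leq1+\frac12\log K
\qquad\text{and}\qquad
\sum_{\substack{k>K\\k\text{ odd}}}\frac1{k^2}\leq\frac1{K^2}+\frac1{2K}\leq\frac3{2K}.
\]
The right-hand side is therefore at most $\frac{16}{\pi^2}\delta^2\left(\frac52+\frac12\log K\right)=\Lambda_\rho(\delta)$.
\end{proof}

\subsection{Exponents below two}

\begin{prop}\label{Lp}
For all $a\in M$, $b\in N$, and $1\leq p<2$,
\[
\|\iota_M(a)-\iota_N(b)\|_p\leq\frac{16}{\sqrt{2-p}}\,\|a\xi-\xi b\|.
\]
\end{prop}

The plan is to cut the sign function into pieces with shrinking supports.
For $0<r\leq2$, let $f_r(s):=\max\{-1,\min\{s/r,1\}\}$.

\begin{lem}\label{pieces}
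If $0<r'<r\leq2$ and $h=f_{r'}-f_r$, then
\[
\sum_{k\geq1}k\,\widehat h(k)^2\leq9\left(1+\log\frac r{r'}\right).
\]
\end{lem}

\begin{proof}
The derivative $h'$ equals $1/r'-1/r$ for $|s|<r'$, equals $-1/r$ for $r'<|s|<r$, and vanishes for $|s|>r$.
Hence
\[
\int|h|\,ds\leq r,\qquad\int|h'|\,ds\leq4,\qquad\int|h'|^2\,ds\leq\frac2{r'}.
\]
Integrating by parts with \eqref{primitive} and \eqref{density} gives
\[
\widehat h(k)=\frac{\widehat{h'}(k-1)}k-\frac{\widehat{h'}(k+1)}{k+2}\qquad(k\geq1).
\]
The density of $\sigma$ is at most $1/\pi$.
Thus \eqref{density} and Parseval's identity yield
\[
|\widehat h(k)|\leq\frac r\pi,\qquad|\widehat h(k)|\leq\frac8{\pi k},\qquad\sum_{k\geq1}k^2\,\widehat h(k)^2\leq4\|h'\|_{L^2(\sigma)}^2\leq\frac8{\pi r'}.
\]
We use these three bounds on the ranges $k\leq2/r$, $\ 2/r<k\leq2/r'$, and $k>2/r'$, respectively.
This gives
\[
\sum_{k\geq1}k\,\widehat h(k)^2\leq\frac4{\pi^2}+\frac{64}{\pi^2}\left(1+\log\frac r{r'}\right)+\frac4\pi,
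\]
which implies the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Lp}]
Let $z=a\oplus b$, $\delta=\|a\xi-\xi b\|$, and $\gamma=\frac1p-\frac12\in(0,\frac12]$.
For $n\geq0$ put $r_n=2\exp(-n/\gamma)$ and $h_n=f_{r_{n+1}}-f_{r_n}$.
Then
\[
F=\frac S2+\sum_{n\geq0}h_n(S),
\]
with convergence in $L^2(D)$.
By \eqref{energy} we have $\|[z,S]\|_2=\delta$.
By \eqref{energy}, \eqref{powers}, and Lemma \ref{pieces},
\[
\big\|[z,h_n(S)]\big\|_2^2\leq9\left(1+\frac1\gamma\right)\delta^2\leq\frac{36\,\delta^2}{2-p}.
\]

Let $q$ be the spectral projection of $S$ for $[-r_n,r_n]$, and let $q'$ be the right support of $qz$.
Then $\tau(q')\leq\tau(q)\leq2r_n/\pi$.
Since $h_n(S)=h_n(S)q$, the right support of $[z,h_n(S)]$ lies under $q\vee q'$.
H\"older's inequality now gives
\[
\big\|[z,h_n(S)]\big\|_p\leq\left(\frac{4r_n}\pi\right)^\gamma\big\|[z,h_n(S)]\big\|_2\leq\sqrt{\frac8\pi}\,\exp(-n)\,\frac{6\,\delta}{\sqrt{2-p}}.
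\]
The sum of these bounds over $n$ is at most $15.2\,\delta/\sqrt{2-p}$.
Adding $\|[z,S/2]\|_p\leq\delta/2$ and applying Proposition \ref{coupling} completes the proof.
\end{proof}

\subsection{The two distances generate the same topology}

\begin{thm}\label{main}
Let $\mu,\nu\in\Sigma_m$ and let $\rho=\sum_j(\|x_j\|_2^2+\|y_j\|_2^2)$.
Then
\begin{equation}\label{mainL2}
\db(\mu,\nu)^2\leq d_W(\mu,\nu)^2\leq\Lambda_\rho\big(\db(\mu,\nu)\big),
\end{equation}
and for $1\leq p<2$,
\begin{equation}\label{mainLp}
d_W^{(p)}(\mu,\nu)\leq\frac{16\,m^{1/p-1/2}}{\sqrt{2-p}}\,\db(\mu,\nu).
\end{equation}
In particular, $\db$ and $d_W$ generate the same topology on $\Sigma_m$, and they are uniformly equivalent on each $\Sigma_{m,R}$.
\end{thm}

\begin{proof}
Apply Propositions \ref{L2} and \ref{Lp} with $a_j=x_j$ and $b_j=y_j$, and take the infimum over all bimodule couplings.
This gives \eqref{mainL2} by the continuity of $\Lambda_\rho$, and \eqref{mainLp} by H\"older's inequality on $\R^m$.

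On $\Sigma_{m,R}$ we have $\rho\leq2mR^2$, so \eqref{mainL2} gives uniform equivalence.
In any bimodule coupling $\|x_j\xi\|=\|x_j\|_2$ and $\|\xi y_j\|=\|y_j\|_2$.
Hence
\[
\Big(\sum_j\|y_j\|_2^2\Big)^{1/2}\leq\Big(\sum_j\|x_j\|_2^2\Big)^{1/2}+\db(\mu,\nu).
\]
Thus if $\mu\in\Sigma_m$ is fixed and $\db(\mu,\nu)\to0$, then $\rho$ stays bounded and $d_W(\mu,\nu)\to0$.
The converse holds because $\db\leq d_W$.
\end{proof}

\begin{rem}
Every topological result about $d_W$ now applies to $\db$.
For instance, it is shown in \cite{GJNS} that $\Sigma_{m,R}$ is not separable for $d_W$ when $m>1$ and $R>0$.
It is also shown there that if $M_\mu$ is Connes-embeddable, then the $d_W$-topology and the weak-$*$ topology on $\Sigma_{m,R}$ agree at $\mu$ if and only if $M_\mu$ is approximately finite-dimensional.
By Theorem \ref{main}, both statements hold for $\db$.
\end{rem}

\subsection{Tuples of matrices}

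For laws of tuples of matrices, let $d_{\mathrm{app}}$ be defined like $d_W$ but with $P$ required to be Connes-embeddable.
As recalled in the introduction, $d_{\mathrm{app}}$ can be strictly larger than $d_W$.
Our model limits the discrepancy, uniformly in the size of the matrices.

\begin{cor}
Let $\mu$ and $\nu$ be laws of $m$-tuples in $M_n(\C)$, and let $\rho$ be as in Theorem \ref{main}.
Then
\[
d_{\mathrm{app}}(\mu,\nu)^2\leq\Lambda_\rho\big(\db(\mu,\nu)\big)\leq\Lambda_\rho\big(d_W(\mu,\nu)\big).
\]
\end{cor}

\begin{proof}
Fix a bimodule coupling of the subalgebras $M=M_\mu$ and $N=M_\nu$ of $M_n(\C)$, and view $B$ as block diagonal matrices in $M_2(\C)\otimes M_n(\C)$.
Compose $\Phi$ with the trace-preserving conditional expectation onto $M$ and take a Kraus decomposition.
This gives $k_1,\ldots,k_l\in M_n(\C)$ with $\Phi(a)=\sum_ik_i^*ak_i$ and $\Phi^*(b)=\sum_ik_ibk_i^*$.

Let $\ell_1,\ell_1',\ldots,\ell_l,\ell_l'$ be the left creation operators of an orthonormal basis on the full Fock space over $\C^{2l}$.
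On the tensor product of $L^2(M_{2n}(\C))$ with this Fock space, set
\[
L:=\sum_{i=1}^l\big(e_{12}\otimes k_i\otimes\ell_i+e_{21}\otimes k_i^*\otimes\ell_i'\big),
\]
and let $\Omega$ be the tensor product of $1$ with the vacuum vector.
Then \eqref{relations} holds.
Moreover, $L+L^*$ is a matrix over the von Neumann algebra generated by the free circular elements $\ell_i+(\ell_i')^*$.
That algebra is a free group factor whose trace is the vacuum state \cite{V1}.

The proofs of Lemma \ref{commutator} and Propositions \ref{coupling} and \ref{L2} used only \eqref{relations} and traciality, so they apply to this model.
The resulting coupling lies in the $n\times n$ matrices over a free group factor, and is therefore Connes-embeddable.
Taking the infimum gives the first inequality, and the second holds since $\Lambda_\rho$ is increasing.
\end{proof}

\section{The Distance Between Rotation Algebras}
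\label{sec:rot}

For $\theta\in\R$, let $A_\theta$ be the tracial von Neumann algebra generated by unitaries $u$ and $v$ such that
\[
uv=e^{2\pi i\theta}vu\qquad\text{and}\qquad\tau(u^jv^k)=0\quad\text{for }(j,k)\neq(0,0).
\]
Let $\mu_\theta\in\Sigma_{4,1}$ be the law of $(\re u,\im u,\re v,\im v)$, and write $u'$ and $v'$ for the generators of $A_{\theta'}$.
By the parallelogram law, the squared cost of a bimodule coupling of $\mu_\theta$ and $\mu_{\theta'}$ is $\|u\xi-\xi u'\|^2+\|v\xi-\xi v'\|^2$.
Likewise, that of a tracial coupling is $\|u-u'\|_2^2+\|v-v'\|_2^2$.

\subsection{A bimodule coupling}

We change the angle by tensoring with a Weyl pair, in the spirit of Haagerup and R{\o}rdam \cite{HR}.

\begin{prop}\label{weyl}
If $t=\theta-\theta'>0$, then $\db(\mu_\theta,\mu_{\theta'})^2\leq2\pi t$.
\end{prop}

\begin{proof}
Let $\lambda=\sqrt{2\pi t}$, and define unitaries on $L^2(\R)$ by $W_1f(s)=e^{i\lambda s}f(s)$ and $W_2f(s)=f(s-\lambda)$.
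Then $W_1W_2=e^{2\pi it}W_2W_1$.
Let $\cH=L^2(A_{\theta'})\otimes L^2(\R)$, with $A_{\theta'}$ acting on the right of the first factor.
The map
\[
u^jv^k\otimes f\mapsto(u')^j(v')^k\otimes W_1^jW_2^kf
\]
is a unitary from $L^2(A_\theta)\otimes L^2(\R)$ onto $\cH$.
It transports left multiplication to a normal left action of $A_\theta$ on $\cH$, in which $u$ acts as $u'\otimes W_1$ and $v$ acts as $v'\otimes W_2$.
This action commutes with the right action.
For any unit vector $\psi\in L^2(\R)$, the vector $\xi=1\otimes\psi$ induces the trace on both sides.

Take $\psi(s)=\pi^{-1/4}e^{-s^2/2}$.
The squared cost is then
\[
\|W_1\psi-\psi\|^2+\|W_2\psi-\psi\|^2\leq\lambda^2\left(\|s\psi\|^2+\|\psi'\|^2\right)=\lambda^2.\qedhere
\]
\end{proof}

\subsection{A lower bound for tracial couplings}

\begin{prop}\label{lower}
Let $u,v,u',v'$ be unitaries in a tracial von Neumann algebra $P$ such that $uv=e^{2\pi i\theta}vu$ and $u'v'=e^{2\pi i\theta'}v'u'$.
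If $t=\theta-\theta'\in(0,\frac14]$, then
\[
\|u-u'\|_2^2+\|v-v'\|_2^2\geq\frac1{1500}\,t\log\frac1t.
\]
\end{prop}

The proof rests on two lemmas.
The first is an $L^4$ form of the winding number obstruction for almost commuting unitaries \cite{EL}, expressed through the trace as in the determinant of de la Harpe and Skandalis \cite{dlHS}.
The second allows us to add up this obstruction over dyadic scales, in a manner familiar from distortion bounds in metric geometry \cite{La}.
Similar logarithms occur in the energy of Ginzburg--Landau vortices \cite{BBH} and in the finite Balian--Low theorem \cite{NO}.

\begin{lem}\label{loop}
Let $H_1,\ldots,H_4\in P$ be self-adjoint with $\|H_j\|\leq\pi$ and $\sum_j\tau(H_j)=0$.
If $e^{iH_1}e^{iH_2}e^{iH_3}e^{iH_4}=e^{i\phi}1$ for some $\phi\in[0,\pi]$, then
\[
\sin\phi\leq\frac{2\pi}3\Big(\sum_{j=1}^4\|e^{iH_j}-1\|_4\Big)^4.
\]
\end{lem}

\begin{proof}
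Define a trigonometric polynomial by $g(e^{i\beta}):=\frac16(8\sin\beta-\sin2\beta)$.
Then
\[
g(e^{i\phi})=\frac{4-\cos\phi}3\sin\phi\geq\sin\phi
\qquad\text{and}\qquad
\frac d{d\beta}g(e^{i\beta})=1-\frac16|e^{i\beta}-1|^4.
\]
Suppose $Z_s=Xe^{isH}$ with $X$ unitary and $H$ self-adjoint.
By traciality, $\frac d{ds}\tau(Z_s^k)=ik\,\tau(Z_s^kH)$ for all $k\in\Z$.
Hence
\begin{equation}\label{derivative}
\frac d{ds}\tau(g(Z_s))=\tau(H)-\frac16\tau\big(|Z_s-1|^4H\big).
\end{equation}

We join $1$ to $e^{i\phi}1$ by the four paths $Z_s=e^{iH_1}\cdots e^{iH_{j-1}}e^{isH_j}$ with $0\leq s\leq1$.
Let $\kappa=\sum_j\|e^{iH_j}-1\|_4$.
Since $|e^{is\beta}-1|\leq|e^{i\beta}-1|$ for $|\beta|\leq\pi$, we have $\|Z_s-1\|_4\leq\kappa$ along each path.
The last term of \eqref{derivative} is therefore at most $\pi\kappa^4/6$ in absolute value.
Integrating over the four paths, the terms $\tau(H_j)$ cancel and we obtain $g(e^{i\phi})\leq4\pi\kappa^4/6$.
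\end{proof}

\begin{lem}\label{doubling}
If $U,U'\in P$ are unitaries, then
\[
\|U-U'\|_4^4\leq2\left(4\|U-U'\|_2^2-\|U^2-(U')^2\|_2^2\right).
\]
\end{lem}

\begin{proof}
Let $T$ be the unitary operator $X\mapsto UX(U')^*$ on $L^2(P)$.
The parallelogram law for the vectors $(1-T)1$ and $T(1-T)1$ gives
\[
4\|U-U'\|_2^2-\|U^2-(U')^2\|_2^2=\|(1-T)^21\|_2^2=\|(2-T-T^{-1})1\|_2^2.
\]
Write $X_+=T1=U(U')^*$ and $X_-=T^{-1}1=U^*U'$.
These are unitaries with $\|X_\pm-1\|_4=\|U-U'\|_4$, and
\[
\re(2-X_+-X_-)=\tfrac12\left(|X_+-1|^2+|X_--1|^2\right).
\]
The trace of a product of two positive elements is non-negative.
Therefore
\[
\|2-X_+-X_-\|_2^2\geq\tfrac14\left(\|X_+-1\|_4^4+\|X_--1\|_4^4\right)=\tfrac12\|U-U'\|_4^4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
For $j\geq0$ let
\[
E_j:=\|u^{2^j}-(u')^{2^j}\|_2^2+\|v^{2^j}-(v')^{2^j}\|_2^2,
\]
and let $l=\lfloor\log_4(1/t)\rfloor\geq1$.
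Fix $0\leq j<l$, and let $U,V,U',V'$ be the $2^j$-th powers of $u,v,u',v'$.
Put $\phi=2\pi\,4^jt$, so that $0<\phi\leq\pi/2$.
The commutation relations give
\[
UV(V')^*(U')^*=e^{i\phi}\,VU(U')^*(V')^*.
\]
With $X=U(U')^*$ and $Y=V(V')^*$, this may be rewritten as
\[
X\cdot U'Y(U')^*\cdot V'X^*(V')^*\cdot Y^*=e^{i\phi}1.
\]

Write $X=e^{iH}$ and $Y=e^{iK}$ with $H$ and $K$ self-adjoint of norm at most $\pi$.
The elements $H$, $U'K(U')^*$, $-V'H(V')^*$, and $-K$ satisfy the hypotheses of Lemma \ref{loop}.
Using $\sin\phi\geq2\phi/\pi$ and then Lemma \ref{doubling}, we obtain
\begin{align*}
4^{j+1}t\leq\sin\phi
&\leq\frac{32\pi}3\big(\|U-U'\|_4+\|V-V'\|_4\big)^4\\
&\leq\frac{256\pi}3\big(\|U-U'\|_4^4+\|V-V'\|_4^4\big)
\leq\frac{512\pi}3\,(4E_j-E_{j+1}).
\end{align*}
That is,
\[
4^{-j}E_j-4^{-(j+1)}E_{j+1}\geq\frac{3t}{512\pi}\qquad(0\leq j<l).
\]
Summing over $j$ gives $E_0\geq3tl/(512\pi)$.
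Finally, $l\geq\frac12\log_4(1/t)$ and $\frac{1024\pi}3\log4<1500$.
\end{proof}

\subsection{Optimality of the comparison}

\begin{cor}\label{tori}
There is a universal constant $c>0$ such that whenever $t=\theta-\theta'\in(0,\frac14]$,
\[
ct\leq\db(\mu_\theta,\mu_{\theta'})^2\leq2\pi t
\qquad\text{and}\qquad
\frac1{1500}\,t\log\frac1t\leq d_W(\mu_\theta,\mu_{\theta'})^2\leq25\,t\log\frac1t.
\]
\end{cor}

\begin{proof}
Two of the inequalities are Propositions \ref{weyl} and \ref{lower}.
Here $\rho=4$, so Theorem \ref{main} gives
\[
d_W(\mu_\theta,\mu_{\theta'})^2\leq\frac{16}\pi\,t\left(5+\log\frac4{\pi t}\right)\leq25\,t\log\frac1t.
\]
For the remaining inequality, write $\db(\mu_\theta,\mu_{\theta'})^2=\kappa t$, where $\kappa\leq2\pi$.
Combine \eqref{mainL2} with Proposition \ref{lower} and divide by $t\log(1/t)$.
As $\log(1/t)\geq1$, we find $\kappa>0$ and $\frac1{1500}\leq\kappa\,(6+\log(8/\kappa))$.
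This bounds $\kappa$ away from zero.
\end{proof}

When $m=1$ all laws are commutative, and $\db=d_W$ by Lemma 6.10 of \cite{GJNS}.
In every other case, Theorem \ref{main} is sharp up to constants depending on $m$.

\begin{thm}\label{sharp}
There is a universal constant $c>0$ such that the following hold for all $m\geq2$ and $R>0$.
\begin{enumerate}
\item[(i)] For every $0<\delta\leq R/2$ there exist $\mu,\nu\in\Sigma_{m,R}$ with
\[
\db(\mu,\nu)\leq\delta\qquad\text{and}\qquad d_W(\mu,\nu)\geq c\,\delta\sqrt{\log(R/\delta)}.
\]
\item[(ii)] If $1\leq p<2$ and $d_W^{(p)}\leq C\db$ on $\Sigma_{m,R}$, then $C\geq c/\sqrt{2-p}$.
\end{enumerate}
\end{thm}

\begin{proof}
We first encode four variables in two.
Given $\mu\in\Sigma_{4,1}$ with generators $x_1,\ldots,x_4$, let $\widetilde\mu\in\Sigma_{2,4}$ be the law of
\[
\widetilde x_1:=\sum_{j=1}^4j\,e_{jj}\otimes1,\qquad
\widetilde x_2:=\sum_{j=1}^4e_{jj}\otimes x_j+\sum_{j=1}^3(e_{j,j+1}+e_{j+1,j})\otimes1
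\]
in $M_4(\C)\otimes M_\mu$.
Tensoring a bimodule coupling with $(L^2(M_4(\C)),1)$ shows that $\db(\widetilde\mu,\widetilde\nu)\leq\frac12\db(\mu,\nu)$.

On the other hand, each $e_{jj}$ is a polynomial in $\widetilde x_1$, and
\[
e_{j,j+1}=e_{jj}\widetilde x_2e_{j+1,j+1},\qquad1\otimes x_j=\sum_{i=1}^4e_{ij}\widetilde x_2e_{ji}.
\]
Hence $1\otimes x_j=q_j(\widetilde x_1,\widetilde x_2)$ for polynomials $q_j$ which do not depend on $\mu$.
Applying these polynomials to a tracial coupling of $\widetilde\mu$ and $\widetilde\nu$ produces a tracial coupling of $\mu$ and $\nu$.
A polynomial is Lipschitz for $\|\cdot\|_2$ on tuples of operator norm at most $4$, with a constant independent of the algebra.
Thus $d_W(\mu,\nu)\leq C_0\,d_W(\widetilde\mu,\widetilde\nu)$ for a universal constant $C_0$.

Now let $t=\delta^2/R^2\leq\frac14$.
Start from $\widetilde\mu_t$ and $\widetilde\mu_0$, multiply the variables by $R/4$, and append $m-2$ zero variables.
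By Corollary \ref{tori}, the resulting laws $\mu,\nu\in\Sigma_{m,R}$ satisfy
\[
\db(\mu,\nu)\leq\frac R8\sqrt{2\pi t}\leq\delta
\qquad\text{and}\qquad
d_W(\mu,\nu)\geq\frac R{4C_0}\sqrt{\frac{t\log(1/t)}{1500}}.
\]
This proves (i) with some constant $c\leq1$.

For (ii) we may assume $R=1$ by scaling.
Take the laws from (i) with $\delta=\exp(-1/(2-p))$, so that $\delta^p\leq3\delta^2$.
Since $\|X\|_2^2\leq2\|X\|_p^p$ whenever $\|X\|\leq2$, we have
\[
\frac{c^2\delta^2}{2-p}\leq d_W(\mu,\nu)^2\leq2\,d_W^{(p)}(\mu,\nu)^p\leq2C^p\delta^p\leq6C^p\delta^2.
\]
Therefore $C\geq\frac{c^2}6(2-p)^{-1/p}\geq\frac{c^2}6(2-p)^{-1/2}$, and (ii) follows after decreasing $c$.
\end{proof}

\begin{rem}
The ratio $d_W/\db$ is already unbounded on tuples of matrices.
For $n\geq8$, define unitaries on $\ell^2(\Z/n\Z)$ by $uf(j)=e^{2\pi ij/n}f(j)$ and $vf(j)=f(j-1)$, and let $(u',v')=(u,v^*)$.
Proposition \ref{lower} applies with $t=2/n$, so the corresponding laws satisfy $d_W^2\geq\log(n/2)/(750n)$.

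The operators $u'\otimes u$ and $v'\otimes v^2$ on $L^2(M_n(\C))\otimes\ell^2(\Z/n\Z)$ have $n$-th power $1$ and satisfy the same commutation relation as $u$ and $v$.
They therefore define a left action of $M_n(\C)$.
As in Proposition \ref{weyl}, each unit vector $1\otimes\psi$ gives a bimodule coupling with squared cost $\|u\psi-\psi\|^2+\|v^2\psi-\psi\|^2$.
This is $O(1/n)$ when $\psi(j)$ is proportional to $\max\{0,\sqrt n-|j|\}$ for $|j|\leq n/2$.
Thus $d_W/\db$ is at least a constant multiple of $\sqrt{\log n}$ for these $4$-tuples of $n\times n$ matrices.
\end{rem}

\begin{rem}
Haagerup and R{\o}rdam \cite{HR} constructed unitaries $u_\theta$ and $v_\theta$ on a single Hilbert space which satisfy $u_\theta v_\theta=e^{2\pi i\theta}v_\theta u_\theta$ and are $\frac12$-H\"older continuous in $\theta$ for the operator norm.
Proposition \ref{lower} shows that no such family exists in a tracial von Neumann algebra, even if the operator norm is replaced by $\|\cdot\|_2$ and the H\"older condition is imposed at only one value of $\theta$.
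\end{rem}

\end{document}
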